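\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Tunneling between corners in arbitrary position\\ for Robin Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the exponentially small splitting of the lowest Robin eigenvalues in a large convex curvilinear polygon whose sharpest corners are related by symmetries. The corners need not be adjacent, and the prefactor is explicit. For straight polygons no symmetry is required, and for non-convex domains we find the exact exponential rate.
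\end{abstract}

\section{Introduction}

For a Lipschitz domain $\Omega\subset\RR^2$ and $\beta>0$, let $H(\Omega,\beta)$ be the operator $-\Delta$ with the boundary condition $\partial_nu=\beta u$, where $n$ is the outer unit normal. Its quadratic form is
\[
\int_\Omega|\nabla u|^2\,dx-\beta\int_{\partial\Omega}u^2\,ds,\qquad u\in H^1(\Omega).
\]
Since $H(\Omega,\beta)$ is unitarily equivalent to $\beta^2H(\beta\Omega,1)$, a large Robin parameter can be traded for a large domain. We therefore put $\Omega_L:=L\Omega$ and study the eigenvalues $E_1(L)<E_2(L)\le\dots$ of $H_L:=H(\Omega_L,1)$ as $L\to+\infty$.

Let $\Omega$ be a \emph{curvilinear polygon}, i.e.\ the interior of a Jordan curve made of finitely many compact $C^\infty$ arcs, which meet at vertices $V$ with openings $\theta_V\in(0,2\pi)\setminus\{\pi\}$. We assume that the smallest opening $\omega=2\alpha$ is less than $\pi$. The vertices $A_1,\dots,A_m$ with this opening will be called \emph{wells}. Put
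\[
\kappa:=\frac1{\sin\alpha},\quad \mu:=\cot\alpha,\quad E_\alpha:=-\kappa^2,\quad
w:=2\mu^2\kappa^2=4\,\frac{1+\cos\omega}{(1-\cos\omega)^2}.
\]
Levitin and Parnovski \cite{lp} proved that $E_1(L)\to E_\alpha$. Khalile \cite{kh} showed that $E_1,\dots,E_m$ are $E_\alpha+O(L^{-2/3})$, with an exponentially small remainder if the sides are straight.

The splitting inside this cluster was computed by Helffer and Pankrashkin \cite{hp} for the domain
\begin{equation}\label{eq-hpdom}
\Omega=\big\{x:\ \arg(1+x_1+ix_2)\in(0,\omega),\ \arg(1-x_1+ix_2)\in(0,\omega)\big\},
\end{equation}
which is a triangle for $\omega<\pi/2$ and is unbounded otherwise. They obtained
\begin{equation}\label{eq-hp}
E_{1,2}(L)=E_\alpha\mp we^{-2\mu L}+
\begin{cases}
O(L^2e^{-2\mu L/\cos\omega}),&\omega<\pi/3,\\
O(L^2e^{-4\mu L}),&\omega\ge\pi/2.
\end{cases}
\end{equation}
Their proof needs the two wells to be the ends of one straight side, and they asked what happens for more general domains and positions of the corners \cite[Remark 4.3]{hp}. Later work treats tunneling between curvature maxima of smooth domains \cite{hkr}, an upper bound for the gap of thin rhombi and double cones \cite{ki}, and the eigenvalues induced by the sides \cite{kop,pa}. To our knowledge, the question has remained open. The purpose of this paper is to answer it for convex domains.

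The answer involves three functions of an angle. For $\max(\omega,\frac{\pi-\omega}2)<\theta<\pi$ set
\begin{gather*}
N(\theta):=\exp\int_0^\infty\bigg[\frac{\sinh\big((\pi-\omega)x\big)\sinh\frac{(\pi-\theta)x}2}{\cosh\frac{\pi x}2\,\sinh\frac{\theta x}2}
-\frac{\cosh\big((\pi-\omega)x\big)-1}{\sinh\theta x}\bigg]\frac{dx}x,\\
R(\theta):=-N(\theta)\,\frac{\cos\frac{\pi^2}{2\theta}}{\cos\frac{\pi\omega}{2\theta}},\qquad
T(\theta):=N(\theta)\,\frac{\sin\frac{\pi^2}{2\theta}}{\cos\frac{\pi\omega}{2\theta}}\,\tan\frac{\pi(\pi-\omega)}{2\theta}\quad(\theta\ne\pi-\omega).
\end{gather*}
Then $R(\theta)>0$, and $T(\theta)>0$ for $\theta>\pi-\omega$. Let $k$ be the curvature of the sides, with $k\ge0$ for convex $\Omega$. Let $\bar k$ be the mean of its two one-sided values at a well; whenever we use $\bar k$, it is the same for all wells. Let $\ell$ be the smallest length of a boundary arc joining two distinct wells, and $\ell:=\infty$ if $m=1$. For an arc $\gamma$ of this length put
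\begin{equation}\label{eq-tau}
\tau(\gamma):=\exp\Big(\frac1{\sin\omega}\int_\gamma(k-\bar k)\,ds\Big)\prod_{V\text{ inside }\gamma}T(\theta_V).
\end{equation}
Let $\cT$ be the $m\times m$ matrix with zero diagonal whose entry $\cT_{ij}$ is the sum of $\tau(\gamma)$ over the arcs of length $\ell$ joining $A_i$ and $A_j$. The eigenvalues of a symmetric matrix are denoted by $\lambda_1\ge\lambda_2\ge\dots$. Finally, $\eps_L$ stands for $1/L$ in general, and for $e^{-\delta L}$ with some $\delta>0$ if all sides are straight.

\begin{theorem}\label{thm1}
Let $\Omega$ be a convex curvilinear polygon with $m\ge2$ wells, on which the isometries of $\Omega$ act transitively.
\begin{itemize}
\item[(a)] Suppose that $\Omega$ is not a parallelogram with $\omega<\pi/2$. Then all vertices in \eqref{eq-tau} satisfy $\theta_V>\max(\omega,\pi-\omega)$, so that $\tau(\gamma)>0$, and
\[
E_n(L)-E_1(L)=w\big(\lambda_1(\cT)-\lambda_n(\cT)+O(\eps_L)\big)e^{-\mu\ell L},\qquad n\le m.
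\]
In particular, for two wells,
\[
E_2(L)-E_1(L)=2w\sum_{|\gamma|=\ell}\tau(\gamma)\;e^{-\mu\ell L}\big(1+O(\eps_L)\big).
\]
\item[(b)] For a parallelogram with $\omega<\pi/2$ one has
\[
E_2(L)-E_1(L)=\Big(\frac{4w\ell}\mu\,L+O(1)\Big)e^{-\mu\ell L}.
\]
\end{itemize}
\end{theorem}

For straight sides we can drop the symmetry and describe the eigenvalues themselves. Tunneling then competes with the reflection at neighboring vertices. Let $\ell_*$ be the length of the shortest side issuing from a well, and let $\sigma:=\min(\ell,2\ell_*)$. Define a matrix $\cS$ as follows. Off the diagonal it equals $\cT$ if $\sigma=\ell$, and it vanishes otherwise. The entry $\cS_{jj}$ is the sum of $R(\theta_V)$ over the vertices $V$ adjacent to $A_j$ with $|V-A_j|=\sigma/2$.

\begin{theorem}\label{thm2}
Let $\Omega$ be a bounded convex polygon. With two exceptions, $\cS$ is well defined, $\lambda_1(\cS)>0$, and
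\[
E_n(L)=E_\alpha-w\big(\lambda_n(\cS)+O(\eps_L)\big)e^{-\mu\sigma L},\qquad n\le m.
\]
The exceptions are the rhombi other than squares, and the isosceles triangles with apex angle less than $\pi/3$. For them one has, respectively,
\begin{gather*}
E_{1,2}(L)=E_\alpha\mp\Big(\frac{2w\sigma}\mu L+O(1)\Big)e^{-\mu\sigma L},\\
E_1(L)=E_\alpha-\Big(\frac{2w\sigma}\mu\,\frac{\kappa+1}{\kappa-1}\,L+O(1)\Big)e^{-\mu\sigma L}.
\end{gather*}
\end{theorem}

For the domains \eqref{eq-hpdom} we cover all angles and identify the remainder in \eqref{eq-hp}.

\begin{theorem}\label{thm3}
Let $\Omega$ be given by \eqref{eq-hpdom}.
\begin{itemize}
\item[(a)] If $\omega<\pi/3$, then
\[
E_{1,2}(L)=E_\alpha\mp we^{-2\mu L}-w\big(R(\pi-2\omega)\pm T(\pi-2\omega)+O(\eps_L)\big)e^{-2\mu L/\cos\omega}.
\]
\item[(b)] If $\omega=\pi/3$, then $E_1(L)=E_\alpha-2we^{-2\mu L}$ and $E_{2,3}(L)=E_\alpha+we^{-2\mu L}$, up to errors $O(Le^{-4\mu L})$.
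\item[(c)] If $\pi/3<\omega<\pi$, then $H_L$ has two eigenvalues
\[
E_\alpha\mp we^{-2\mu L}+\frac{w^2}\mu\,Le^{-4\mu L}+O(e^{-4\mu L}),
\]
which are the lowest ones if $\omega\ge\pi/2$. No other eigenvalue tends to $E_\alpha$ unless $\omega=\frac{2n-1}{4n-1}\pi$ with an integer $n\ge2$. In that case there is exactly one more, and it equals $E_\alpha+O(e^{-4\mu L})$.
\end{itemize}
\end{theorem}

Without convexity, tunneling may take a shortcut through the interior. Consider paths made of finitely many boundary arcs and segments with interior in $\Omega$. Give them the cost $\mu$ per unit length on the boundary and $\kappa$ per unit length inside, and let $d(x,y)$ be the infimum of the costs of the paths from $x$ to $y$.

\begin{theorem}\label{thm4}
Let $\Omega$ be any curvilinear polygon with exactly two wells, which are exchanged by an isometry of $\Omega$. Then
\[
\lim_{L\to+\infty}\frac1L\log\big(E_2(L)-E_1(L)\big)=-d(A_1,A_2).
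\]
\end{theorem}

The reduction to an interaction matrix and the use of exponential weights go back to Helffer and Sj\"ostrand \cite{hs} and Agmon \cite{ag}. A boundary WKB construction for the Robin problem appears in \cite{hkr}. The functions $R$ and $T$ are negative-energy versions of Malyuzhinets' coefficients for surface waves on an impedance wedge \cite{ma,no}; see \cite{lz} for scattering by several corners. To these tools we add two ingredients. One is a concavity argument, which shows that chords of a convex domain are never advantageous and singles out the parallelograms (Lemma~\ref{lem-f}). The other is a weighted estimate without exponential loss in the presence of corners (Proposition~\ref{prop-w}).

Section~\ref{sec-prel} contains the analytic tools. Theorems~\ref{thm1}--\ref{thm3} are proved in Section~\ref{sec-conv}, and Theorem~\ref{thm4} in Section~\ref{sec-nonconv}. Section~\ref{sec-concl} gives examples and lists what is left open. The coefficients $R$ and $T$ are computed in Appendix~\ref{app}.

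\section{Preliminaries}\label{sec-prel}

\subsection{Spectral tools}

Throughout, $L$ is large, and $c,C,\delta$ are positive constants independent of $L$. Functions are real-valued, except in the appendix. We write $h$ for the bilinear Robin form with $\beta=1$ in the domain at hand, and $h-E$ for the form $h(u,v)-E\langle u,v\rangle$. A function on the domain or on its boundary is identified with the functional it defines on $H^1$, and $\|\cdot\|_{-1}$ is the norm of such functionals. The trace inequality $\|v\|^2_{L^2(\partial\Omega_L)}\le\epsilon\|\nabla v\|^2+C_\epsilon\|v\|^2$ holds uniformly in $L\ge1$. We use the following known facts.

\begin{prop}\label{prop-known}
{\rm(a)} In an infinite sector of opening $\theta$, the essential spectrum is $[-1,\infty)$ \cite{kp}. The discrete spectrum consists of the simple eigenvalues $-1/\sin^2\frac{(2n-1)\theta}2$, where $n\ge1$ and $(2n-1)\theta<\pi$ {\rm(}\cite{ur,kmz}, see also \cite[Section 2.1]{pa}{\rm)}. An eigenfunction $u$ with the eigenvalue $-\kappa^2$ satisfies $e^{\mu'|x|}u\in H^1$ for all $\mu'<\mu$ \cite[Theorem 5.1]{kp}.

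{\rm(b)} Let $e_1\le\dots\le e_K$ be the discrete eigenvalues of all tangent sectors of a curvilinear polygon. Then $E_n(L)\to e_n$ for $n\le K$, and $E_{K+1}(L)\to-1$ \cite{kh}. For the unbounded domains \eqref{eq-hpdom}, $E_1$ and $E_2$ tend to $E_\alpha$, and the rest of the spectrum lies above $E_\alpha+c$ \cite[Lemma 3.1]{hp}.
\end{prop}

The normalized ground state of a sector of opening $\omega$, with vertex $0$ and unit bisector $b$, is
\[
U(x)=c_0e^{-\kappa x\cdot b},\qquad c_0^2=2\mu\kappa^2=w/\mu.
\]

\begin{lemma}\label{lem-ritz}
Assume that the spectrum of $H_L$ in a fixed neighborhood of $E_\alpha$ consists of $n$ eigenvalues tending to $E_\alpha$. Let $\Pi$ be their spectral projector and $\cR:=(H_L-E_\alpha)^{-1}(1-\Pi)$. Let $U_1,\dots,U_n\in H^1(\Omega_L)$ and $g_j:=-(h-E_\alpha)(U_j,\cdot)$. Suppose that $\langle U_i,U_j\rangle\to\delta_{ij}$ and $\epsilon:=\max_j\|g_j\|_{-1}\to0$. Then these eigenvalues are $E_\alpha+x$, where $x$ runs through the roots of $\det(M+x\Gamma)=0$, for symmetric matrices
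\[
M_{ij}=g_i(U_j+\cR g_j)=g_i(U_j)+O(\epsilon^2),\qquad \Gamma_{ij}=\langle U_i,U_j\rangle+O(\epsilon^2).
\]
\end{lemma}

\begin{proof}
The spectral theorem gives $\|\cR g\|_{H^1}\le C\|g\|_{-1}$ and $\Pi U_j=U_j+\cR g_j$. Take for $\Gamma$ and $-M$ the matrices of the scalar product and of $h-E_\alpha$ in the basis $(\Pi U_j)$ of the range of $\Pi$.
\end{proof}

\subsection{Weighted estimates in curvilinear polygons}

In this subsection $\Omega$ need not be convex. Near a side we use the arc length $s$ and the distance $t$ to that side, and $\bar s$ denotes the arc length to the nearest endpoint. The \emph{collar} of the side is the set $\{0\le t\le\eta\bar s\}$, where $\eta>0$ is small. Different collars meet only at vertices, and their union is denoted by $D_\eta$. In $\Omega_L$ the same letters denote the dilated coordinates. There we let $r$ be the distance to the set of vertices, and we put
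\[
p:=\frac1L+\frac1{(1+r)^2},\qquad \|v\|_p^2:=\int_{\Omega_L}p\,\big(|\nabla v|^2+v^2\big)\,dx.
\]
The norm dual to $\|\cdot\|_p$ is denoted by $\|\cdot\|_*$. As $|\nabla p|\le Cp$, a function $g$ on $\Omega_L$ or on $\partial\Omega_L$ satisfies $\|g\|_*\le C\|p^{-1/2}g\|_{L^2}$.

Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. With a side of $\Omega_L$, or of a sector, we associate
\begin{equation}\label{eq-chi}
\chi:=\chi_0\Big(\frac t{\eta\bar s}\Big)\Big(1-\chi_0\Big(\frac{\bar s}4\Big)\Big),\qquad
\cC[Y](v):=\int\nabla\chi\cdot(Y\nabla v-v\nabla Y)\,dx,
\end{equation}
where $\chi$ is extended by zero outside the collar. Then $h(\chi Y,v)=h(Y,\chi v)+\cC[Y](v)$.

We also need to \emph{straighten} $\Omega$ near a vertex $V$. For each of the two sides, the coordinates $(s,t)$ define a smooth map of a neighborhood of $V$ which sends this side to its tangent. It has the form $x+O(|x-V|^2)$, with differential $I+O(|x-V|)$. Both bounds are preserved if the two maps are glued by a cut-off in the polar angle. After dilation we obtain, for $r\le r_0L$ with $r_0$ small, a bi-Lipschitz identification of $\Omega_L$ with the tangent sector. It preserves $(\bar s,t)$ in both collars, and its differential is $I+O(r/L)$. Under this identification the interior coefficients of $h$ change by $O(r/L)$, and the boundary term does not change.

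\begin{lemma}\label{lem-low}
Let $C_1\ge0$, and let $\eta$ be so small that $C_1t\le1$ in $D_\eta$. Put $Q:=\mu^2+C_1t/L$ in $LD_\eta$ and $Q:=\kappa^2$ elsewhere. Then
\[
(h-E_\alpha)(v,v)\ge\int(Q-Cp)\,v^2dx,\qquad v\in H^1(\Omega_L).
\]
The same is true in a sector, with $1/L$ replaced by $0$.
\end{lemma}

\begin{proof}
Let $v$ be supported in $LD_\eta$. The field $X:=-(1-C_1t/L)\nabla t$ satisfies $X\cdot n=1$ on the boundary. Expanding $\|\nabla v-Xv\|^2\ge0$ we get
\[
h(v,v)\ge-\int\big(|X|^2+\operatorname{div}X\big)v^2dx\ge\int\Big(-1+\frac{C_1t}L-\frac CL\Big)v^2dx,
\]
which is the claim for this $v$. The claim also holds if $v$ vanishes on the boundary, since $Q\le\kappa^2$. It holds if $v$ is supported in $\{r\le2\}$, by the trace inequality. Using functions of $r$ and of $t/(\eta\bar s)$, we find a partition $\sum\zeta_i^2=1$ into functions of these three types with $|\nabla\zeta_i|\le C/(1+r)$. It remains to use the localization formula $h(v,v)=\sum h(\zeta_iv,\zeta_iv)-\sum\|v\nabla\zeta_i\|^2$.
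\end{proof}

Next we fill the wells. In the open sector of opening $\omega$, fix $\phi\in C_c^\infty$ which is supported in $\{|x|<1\}$, is symmetric about the bisector, and satisfies $\langle\phi,U\rangle=1$. Let $\phi_j$ be its congruent copy in the tangent sector at $LA_j$. For large $L$ it is supported in $\Omega_L$. Put
\[
q_E(u,v):=(h-E)(u,v)+\sum_{j=1}^m\langle\phi_j,u\rangle\langle\phi_j,v\rangle.
\]
We call a Lipschitz function $\psi$ on $\overline\Omega$ \emph{admissible} if $|\nabla\psi|\le\kappa$ in $\Omega$ and $|\nabla\psi|^2\le\mu^2+C_1t$ in $D_\eta$, for some $C_1$ and $\eta$. We write $\psi_L(x):=L\psi(x/L)$.

\begin{prop}\label{prop-w}
Let $E\le E_\alpha+C_0/L$ with a fixed $C_0$. Then
\begin{equation}\label{eq-coer}
q_E(v,v)\ge c\|v\|_{H^1}^2,\qquad v\in H^1(\Omega_L).
\end{equation}
If $\psi$ is admissible and $q_E(u,\cdot)=\rho$, then
\begin{equation}\label{eq-w}
\|e^{\psi_L}u\|_p\le C\|e^{\psi_L}\rho\|_*.
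\end{equation}
\end{prop}

\begin{proof}
In a sector of opening larger than $\omega$, the form $h-E_\alpha$ is positive definite. For the opening $\omega$ this is true after adding $\langle\phi,\cdot\rangle^2$, because $E_\alpha$ is simple and isolated and $\langle\phi,U\rangle\ne0$. By straightening, $q_E(v,v)\ge c\|v\|^2$ for $v$ supported in $\{r\le2\sqrt L\}$. Lemma~\ref{lem-low} gives the same bound for $v$ supported in $\{r\ge\sqrt L\}$. The localization error is $O(1/L)$, and the trace inequality yields \eqref{eq-coer}.

Let $K$ be a large constant, $a:=K/(K+r^2)$, $\zeta_1:=\sqrt a$ and $\zeta_2:=\sqrt{1-a}$. Then
\[
|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\le\frac aK,\qquad \frac{1-a}{(1+r)^2}\le\frac aK,\qquad 1-a\le\frac1K\ \text{ for }r\le1.
\]
Apply \eqref{eq-coer} to $\zeta_1v$ and Lemma~\ref{lem-low} to $\zeta_2v$. With $c$ and $C$ independent of $K$, we obtain
\[
q_E(v,v)\ge c\int a\big(|\nabla v|^2+v^2\big)+\int(1-a)|\nabla\psi_L|^2v^2-C\int\Big(\frac aK+\frac1L\Big)v^2.
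\]
Multiply this by $1-K/L$ and add $K/L$ times \eqref{eq-coer}. For large $K$ and $L\ge2K$ the last term is absorbed, and
\begin{equation}\label{eq-mix}
q_E(v,v)\ge c\|v\|_p^2+\Big(1-\frac KL\Big)\int(1-a)|\nabla\psi_L|^2v^2,
\end{equation}
where $c$ is still independent of $K$.

Let $\Lambda>0$ be a Lipschitz constant of $\psi$, and let $y_V:=\psi_L(LV)$. Put $\Psi:=F(\psi_L)$, where
\[
F(0)=0,\qquad F'(y)=\Big(1-\frac KL\Big)\min_V\frac{(y-y_V)^2}{\Lambda^2K+(y-y_V)^2}.
\]
As $\min_V|\psi_L-y_V|\le\Lambda r$, we have $|\nabla\Psi|^2\le(1-K/L)(1-a)|\nabla\psi_L|^2$. Moreover, $|\nabla\Psi|\le C/K$ for $r\le1$. The range of $\psi_L$ lies in $[-CL,CL]$, and the integral of $1-F'$ over this interval is bounded uniformly in $L$. Hence $\Psi-\psi_L$ and its gradient are uniformly bounded.

For $v:=e^\Psi u$ one has
\[
\rho(e^\Psi v)=q_E(e^{-\Psi}v,e^\Psi v)\ge q_E(v,v)-\|v\nabla\Psi\|^2-\frac CK\int_{r\le1}v^2,
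\]
where the last term comes from the $\phi_j$. By \eqref{eq-mix}, the right-hand side is at least $\frac c2\|v\|_p^2$ if $K$ is large. This proves \eqref{eq-w}.
\end{proof}

\subsection{Surface waves in infinite sectors}

Let $\max(\omega,\frac{\pi-\omega}2)<\theta<\pi$. In polar coordinates $(r,\vartheta)$ consider the sector $S=\{0<\vartheta<\theta\}$, with sides $\Gamma_1=\{\vartheta=0\}$ and $\Gamma_2=\{\vartheta=\theta\}$. Put
\[
P:=e^{\kappa r\cos(\vartheta+\alpha)},\quad P_+:=e^{-\kappa r\cos(\theta-\vartheta-\alpha)},\quad
g(r):=\big(1+\kappa\sin(\theta+\alpha)\big)e^{\kappa r\cos(\theta+\alpha)}.
\]
Thus $P=e^{\mu\bar s-t}$ near $\Gamma_1$ and $P_+=e^{-\mu\bar s-t}$ near $\Gamma_2$. Each of them solves $-\Delta u=E_\alpha u$ and satisfies the Robin condition on its own side. On $\Gamma_2$ one has $P-\partial_nP=g$, and $g$ decays since $\theta+\alpha>\pi/2$. As $\theta>\omega$, there is a unique $W\in H^1(S)$ with
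\begin{equation}\label{eq-W}
(h-E_\alpha)(W,v)=\int_{\Gamma_2}gv\,dr,\qquad v\in H^1(S).
\end{equation}
The sum $P+W$ is then a weak solution of the homogeneous Robin problem.

\begin{prop}\label{prop-sec}
{\rm(a)} One has
\[
\int_{\Gamma_2}g\,(P+W)\,dr=\mu R(\theta),\qquad
\int_{\Gamma_1}g\,W\,dr=\mu T(\theta)+\tan\frac{\theta+\omega}2\quad(\theta\ne\pi-\omega).
\]

{\rm(b)} Let $\theta>\pi-\omega$, and let $\chi_2$ be the cut-off \eqref{eq-chi} of $\Gamma_2$. Then $e^{\mu r/2}W\in H^1(S)$, and for each $\vartheta_0>0$ there is $c>0$ such that
\[
e^{(\mu+c)r}\big(W-T(\theta)\chi_2P_+\big)\in H^1\big(S\cap\{\vartheta>\vartheta_0\}\big).
\]
\end{prop}

\begin{proof}
Here we prove (b) with some constant $\widetilde T$ in place of $T(\theta)$. The equality $\widetilde T=T(\theta)$ and part (a) are proved in Appendix~\ref{app}.

The assumption $\theta>\pi-\omega$ gives $g=O(e^{-(\mu+c)r})$. Given a small $\vartheta_1>0$, choose a small $c>0$ and a function $a(\vartheta)\in[\mu-c,\mu+c]$ with $|a'|\le\frac12$. We require $a=\mu-c$ near both sides, and $a=\mu+c$ for $\vartheta_1\le\vartheta\le\theta-\vartheta_1$. The weights $\Psi=\min(ra(\vartheta),n)$ satisfy $|\nabla\Psi|^2\le Q-c'$, where $Q$ is as in Lemma~\ref{lem-low} with sufficiently thin collars. Test \eqref{eq-W} with $e^{2\Psi}W$, use that lemma, and let $n\to\infty$. The term $Cp$ matters only on a bounded set, and we get $e^{ra(\vartheta)}W\in H^1(S)$. Thus $W$ decays at a rate larger than $\mu$ outside arbitrarily thin cones around the sides. The same is true for $\chi_2P_+$. It remains to treat a thin cone around $\Gamma_2$.

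Extend $Z:=\chi_2W$ by zero to the half-plane $\{s\in\RR,\ t>0\}$ whose boundary contains $\Gamma_2$. It satisfies $(h-E_\alpha)(Z,\cdot)=\chi_2g+\cC[W]$. For small $c$, this functional stays bounded on $H^1$ after multiplication by $e^{(\mu+c)|s|}$. Write $Z=Z_0(s)e^{-t}+Z_\perp$ with $Z_\perp(s,\cdot)\perp e^{-t}$. The equation decouples.

The Robin form on the half-line is non-negative on the orthogonal complement of $e^{-t}$, and $\mu+c<\kappa$. Hence the same weighted argument gives $e^{(\mu+c)|s|}Z_\perp\in H^1$. Furthermore, $-Z_0''+\mu^2Z_0=\rho_0$ with $e^{(\mu+c)|s|}\rho_0\in H^{-1}(\RR)$. Convolution with $e^{-\mu|s|}/(2\mu)$ shows that $e^{(\mu+c)s}(Z_0-\widetilde Te^{-\mu s})\in H^1(0,\infty)$ for some $\widetilde T$. Finally, $(\mu+c)s\ge(\mu+c/2)r$ in a sufficiently thin cone.
\end{proof}

\section{The lowest eigenvalues in convex domains}\label{sec-conv}

Until Subsection~\ref{ss-hp}, $\Omega$ is as in Theorem~\ref{thm1} or Theorem~\ref{thm2}.

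\subsection{Reduction to a matrix}

Let $U_j$ be the ground state $U$ of the tangent sector at $LA_j$, and let $r_j:=|x-LA_j|$. By convexity this sector contains $\Omega_L$, so $U_j\le c_0e^{-\mu r_j}$ in $\Omega_L$. Green's formula gives $(h-E_\alpha)(U_j,\cdot)=-g_j$, where $g_j:=U_j-\partial_nU_j$ on $\partial\Omega_L$. For $E=E_\alpha+O(\eps_L)$ we define functions $u_j$ and a symmetric matrix $\cG(E)$ by
\[
q_E(u_j,\cdot)=\phi_j,\qquad \cG_{ij}(E):=\langle\phi_i,u_j\rangle.
\]
We have
\begin{gather}
q_E(u_j-U_j,\cdot)=\rho_j:=g_j+(E-E_\alpha)U_j-\sum_{i\ne j}\langle\phi_i,U_j\rangle\phi_i,\label{eq-rho}\\
\cG_{ij}(E)=\langle\phi_i,U_j\rangle+\rho_j(U_i)+\rho_j(u_i-U_i).\label{eq-G}
\end{gather}

\begin{lemma}\label{lem-red}
For $\mu'<\mu$ one has $\|e^{\mu'r_j}(u_j-U_j)\|_{H^1}=O(\eps_L)$. For $n\le m$,
\begin{gather}
E_n(L)=E_\alpha-\kappa^2\bar k/L+O(\eps_L/L),\label{eq-rough}\\
E_n(L)-E=\big(1-\lambda_n(\cG(E))\big)\big(1+O(\eps_L)\big).\label{eq-red}
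\end{gather}
\end{lemma}

\begin{proof}
Consider a side issuing from $LA_j$, with initial curvature $k_\pm/L$. At arc length $s$ its tangent has turned by the angle $\varphi=k_\pm s/L+O(s^2/L^2)$, and
\[
g_j=\big(1-\kappa\sin(\alpha-\varphi)\big)U_j=\big(\mu k_\pm s/L+O(s^2/L^2)\big)U_j.
\]
If this side is straight, $g_j$ vanishes on it. On the other sides $r_j\ge cL$. Hence $\|e^{\mu'r_j}\rho_j\|_*=O(\eps_L)$ for all $\mu'<\mu$. The first claim follows from \eqref{eq-w} with $\psi=\mu''|x-A_j|$, where $\mu'<\mu''<\mu$.

Next, $g_i(U_j)$ is exponentially small for $i\ne j$, we have $\langle U_i,U_j\rangle=\delta_{ij}+O(\eps_L)$, and
\[
g_j(U_j)=\frac{\mu(k_++k_-)c_0^2}L\int_0^\infty se^{-2\mu s}ds+O(\eps_L/L)=\frac{\kappa^2\bar k}L+O(\eps_L/L).
\]
So Lemma~\ref{lem-ritz} gives \eqref{eq-rough}.

By \eqref{eq-coer} and the Birman--Schwinger principle, the number of eigenvalues of $H_L$ below $E$ equals the number of eigenvalues of $\cG(E)$ above $1$. The same holds with non-strict inequalities. Thus $\lambda_n(\cG(E_n))=1$. Since $\cG'_{ij}(E)=\langle u_i,u_j\rangle=\delta_{ij}+O(\eps_L)$, we arrive at \eqref{eq-red}.
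\end{proof}

\subsection{Construction of the weight}

Let $A$ and $B$ be two wells, and let $l$ be their distance along $\partial\Omega$. We call the pair \emph{exceptional} if $\Omega$ is a parallelogram with opposite vertices $A$ and $B$. On both arcs from $A$ to $B$, the length $s$ is counted from $A$.

\begin{lemma}\label{lem-f}
There is a function $f$ on $\partial\Omega$ which equals $\mu s$ on each shortest arc from $A$ to $B$, satisfies $|df/ds|\le\mu-c$ on the longer arc if there is one, and is $\kappa$-Lipschitz for the Euclidean distance. If the pair is not exceptional, then the Lipschitz constant of $f$ is less than $\kappa$, and $\theta_V>\pi-\omega$ for all vertices $V$ inside a shortest arc.
\end{lemma}

\begin{proof}
\emph{Step 1: concavity.} Assume first that both arcs have length $l$, and put $f=\mu s$ on both. In arbitrary Cartesian coordinates write
\[
\overline\Omega=\{y_0\le y\le y_1,\ x_-(y)\le x\le x_+(y)\},\qquad X_\pm(y):=(x_\pm(y),y).
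\]
We claim that the continuous functions $J_\pm:=\pm\big(\kappa x_\pm-f(X_\pm)\big)$ are concave. By symmetry it suffices to treat $J_+$. Write $x_+'=\tan\varphi$, where $\varphi\in(-\frac\pi2,\frac\pi2)$ is non-increasing. Then
\[
J_+'=\frac{\kappa\sin\varphi-\iota\mu}{\cos\varphi},
\]
where the sign $\iota=\pm1$ changes only at $A$ and $B$. For fixed $\iota$ this is a strictly increasing function of $\varphi$, because $\kappa>\mu$. At $A$ or $B$ the angle drops from $\varphi_1$ to $\varphi_2=\varphi_1-(\pi-\omega)$. The jump of $J_+'$ there is at most
\begin{equation}\label{eq-jump}
\frac{\mu(\cos\varphi_1+\cos\varphi_2)-\kappa\sin\omega}{\cos\varphi_1\cos\varphi_2}
=\frac{2\cos\alpha\,\big(\cos\frac{\varphi_1+\varphi_2}2-1\big)}{\cos\varphi_1\cos\varphi_2}\le0.
\end{equation}
This proves the claim. Hence
\[
J:=J_++J_-=\kappa|X_+-X_-|-\big(f(X_+)-f(X_-)\big)
\]
is concave. At $y_0$ and $y_1$ the segment $[X_-,X_+]$ lies in $\partial\Omega$, so $J\ge(\kappa-\mu)|X_+-X_-|$ there. Therefore $J\ge0$. As the coordinates were arbitrary, $f$ is $\kappa$-Lipschitz.

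\emph{Step 2: strictness.} Let distinct boundary points $X,X'$ tend to a point $V$. The upper limit of $|f(X)-f(X')|/|X-X'|$ is at most $\mu$ if $V$ is $A$, $B$ or a smooth point. At any other vertex it is at most $\mu/\sin(\theta_V/2)$.

Suppose that $J\equiv0$ in some coordinates. Then the top and the bottom of $\overline\Omega$ are single points, and by the preceding remark they differ from $A$ and $B$. Both $J_\pm$ are affine. So the boundary is straight, except at the top, the bottom, $A$ and $B$. By \eqref{eq-jump} the bisectors at $A$ and $B$ are horizontal. Hence the pair is exceptional.

For a non-exceptional pair we thus have $J>0$ on $(y_0,y_1)$, in all coordinates. Let $V\ne A,B$ be a vertex. Choose the coordinates so that $V$ is the bottom point, its bisector is vertical, and $f$ increases from left to right near $V$. Then $J(y_0)=0$, and by concavity
\[
0<J'(y_0)=\frac{2\big(\kappa\sin(\theta_V/2)-\mu\big)}{\cos(\theta_V/2)}.
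\]
This gives $\theta_V>\pi-\omega$ and $\mu/\sin(\theta_V/2)<\kappa$. By compactness, the Lipschitz constant of $f$ is less than $\kappa$.

\emph{Step 3: unequal arcs.} We first find a function $f_0$ with Lipschitz constant less than $\kappa$, which equals $\mu s$ on the short arc and satisfies $|df_0/ds|\le\mu$ everywhere. If the short arc is a segment, take $f_0(x)=\mu(x-A)\cdot(B-A)/l$.

Otherwise $|A-B|<l$. Cut off a part of $\Omega$ along a line parallel to $AB$, on the side of the long arc. By continuity, the line can be chosen so that both arcs of the remaining convex domain $\Omega'$ have length $l$. Steps 1 and 2 used only that the openings at $A$ and $B$ equal $\omega$, so they apply to $\Omega'$. The pair is not exceptional in $\Omega'$, because $\Omega'$ has a side parallel to $AB$. This gives the assertion on $\theta_V$, and a function on $\partial\Omega'$. Let $f_0$ be its composition with the nearest point projection onto $\overline{\Omega'}$. This projection is $1$-Lipschitz and maps $\partial\Omega$ into $\partial\Omega'$, so $f_0$ is as required.

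Finally, let $f_1$ grow linearly in $s$ from $0$ to $\mu l$ on each arc. Then $f=(1-\epsilon)f_0+\epsilon f_1$ has all the properties if $\epsilon>0$ is small.
\end{proof}

\begin{lemma}\label{lem-psi}
For a non-exceptional pair there is an admissible $\psi$, with Lipschitz constant $\kappa'<\kappa$, such that $\psi(s,t)=f(s)$ in some $D_\eta$ and, near each vertex $V$,
\begin{equation}\label{eq-psiV}
\psi(x)\le\psi(V)+\mu|x-V|+C|x-V|^2.
\end{equation}
For any pair and any $\mu'\in(0,\mu)$ there is an admissible $\psi$ with $\psi(B)-\psi(A)=\mu'l$.
\end{lemma}

\begin{proof}
The projection $(s,t)\mapsto(s,0)$ is $(1+C\eta)$-Lipschitz on $D_\eta$. Within one collar this is standard. For points of different collars it holds because the distance between their projections is at least $c(\bar s+\bar s')$. So for small $\eta$ the function $f(s)$ on $D_\eta$ has a Lipschitz constant $\kappa''<\kappa$. Take $\kappa'$ with $\max(\kappa'',\mu)<\kappa'<\kappa$, and use McShane's extension
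\[
\psi(x):=\max_{X\in D_\eta}\big(f(X)-\kappa'|x-X|\big).
\]
It is admissible, as $|\nabla\psi|\le\mu/(1-kt)$ in $D_\eta$. A maximizer $X$ satisfies $\kappa'|x-X|\le\kappa'|x-V|+\kappa''|X-V|$, and hence $|X-V|\le C|x-V|$. Now \eqref{eq-psiV} follows from $f(X)\le f(V)+\mu|X-V|+C|X-V|^2$ and $\kappa'>\mu$. For the last claim apply the same construction to $(\mu'/\mu)f$.
\end{proof}

\subsection{Coupling along a boundary arc}

\begin{prop}\label{prop-off}
Let $E=E_\alpha-\kappa^2\bar k/L+O(\eps_L/L)$, and let $A=A_i$, $B=A_j$ be distinct wells. Then $\cG_{ij}(E)=O(e^{-\mu'lL})$ for each $\mu'<\mu$. If $l=\ell$ and the pair is not exceptional, then
\[
\cG_{ij}(E)=w\big(\cT_{ij}+O(\eps_L)\big)e^{-\mu\ell L}.
\]
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq-w} and the last part of Lemma~\ref{lem-psi}. For the second, take $\psi$ from the first part of that lemma. We construct an approximation $u$ of $u_i$ near the shortest arcs. These arcs contain no wells other than $A$ and $B$.

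\emph{Step 1: the sides.} For a shortest arc $\gamma$, let $\tau(s)$ be the expression \eqref{eq-tau} for its initial part of length $s$. On each side of $L\gamma$ put
\[
Y(s,t):=c_0\,\tau(s/L)\,e^{-\mu s-t}\Big(1+\frac{\mu^2k(s/L)\,t^2}{2L}\Big).
\]
This function satisfies the Robin condition exactly. With $a=1-kt/L$ we have $\Delta=a^{-1}\partial_sa^{-1}\partial_s+a^{-1}\partial_ta\,\partial_t$. In the collar this gives
\[
(\Delta+E)Y=\frac{c_0}L\big(\kappa^2(k-\bar k)\tau-2\mu\tau'\big)e^{-\mu s-t}+O\Big(\frac{\eps_L}L\,e^{-\mu s-t/2}\Big).
\]
The first term vanishes, because $\kappa^2/(2\mu)=1/\sin\omega$. In the collar $\psi_L=\mu s$ and $p\ge1/L$, and the side has length $O(L)$. Hence
\begin{equation}\label{eq-side}
(h-E)(\chi Y,\cdot)=\cC[Y]+\rho,\qquad\|e^{\psi_L}\rho\|_*=O(\eps_L).
\end{equation}
On the support of $\nabla\chi$ one has $\bar s\le4$ or $t\ge\eta\bar s/2$. So $e^{\psi_L}(|Y|+|\nabla Y|)\le Ce^{-cr}$ there. Up to an exponentially small error, $\cC[Y]$ may therefore be restricted to the neighborhoods $\{r\le r_0L\}$ of the two ends of the side.

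\emph{Step 2: the intermediate vertices.} Let $V$ be a vertex inside $\gamma$, and let $T=T(\theta_V)$. Straighten $\Omega_L$ near $LV$, so that $\gamma$ arrives along $\Gamma_1$ and leaves along $\Gamma_2$. Put $\psi_V:=\psi_L-\psi_L(LV)$ and $a_V:=c_0\tau_-e^{-\psi_L(LV)}$, where $\tau_-$ is the value of $\tau$ just before $V$. In the two collars, $Y$ equals $a_VP$ and $a_VTP_+$ respectively. The relative error is $O((1+r)^2\eps_L)$, and the same holds for the gradients. In the sector, the function
\[
z_V:=(1-\chi_1)P+(W-T\chi_2P_+)
\]
satisfies, on test functions with bounded support,
\begin{equation}\label{eq-z}
(h-E_\alpha)(z_V,\cdot)=-\cC[P]-T\,\cC[P_+].
\end{equation}
Here $\chi_1$ and $\cC[P]$ refer to $\Gamma_1$, while $\chi_2$ and $\cC[P_+]$ refer to $\Gamma_2$. We claim that, for small $r_0$,
\begin{equation}\label{eq-zdec}
\|e^{\psi_V+cr}z_V\|_{H^1(r\le r_0L)}\le C.
\end{equation}

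By \eqref{eq-psiV} we have $\psi_V\le(\mu+Cr_0)r$, and $\psi_V\le0$ in the collar of $\Gamma_1$. So Proposition~\ref{prop-sec}(b) gives the bound for $W-T\chi_2P_+$.

The term $(1-\chi_1)P$ is supported in $\{\vartheta\ge\vartheta_0\}$ for some $\vartheta_0>0$, apart from a bounded set. Where $\vartheta\ge\pi-\alpha$, we have $P\le e^{-(\mu+c)r}$ because $\theta_V<\pi$, and this suffices. Where $\vartheta_0\le\vartheta\le\pi-\alpha$, we compare the point $(x_1,x_2)=(r\cos\vartheta,r\sin\vartheta)$ with $(x_1+\mu x_2,0)\in\Gamma_1$. Their distance is $\kappa x_2$, so
\[
\psi_V\le-\mu(x_1+\mu x_2)+\kappa'\kappa x_2+Cr_0r=-\log P-\kappa(\kappa-\kappa')x_2+Cr_0r.
\]
As $x_2\ge cr$ in this region, \eqref{eq-zdec} is proved.

We add the term $a_V\chi_0(r/(r_0L))z_V$ to our approximation. By \eqref{eq-z} it cancels the two functionals $\cC[Y]$ near $LV$, up to errors. The errors come from the straightening, from $E-E_\alpha$, from replacing $Y$ by the model waves, and from the last cut-off. The first three carry a factor $O((1+r)^2\eps_L)$, and the last one is supported in $\{r\ge r_0L/2\}$. By \eqref{eq-zdec} and Step 1, they all multiply functions whose products with $e^{\psi_L+cr}$ are bounded in $L^2$. Since $p^{-1/2}\le1+r$, they obey the bound for $\rho$ in \eqref{eq-side}.

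\emph{Step 3: the initial well.} In both collars of the tangent sector at $A$ one has $U=c_0e^{-\mu s-t}$. We repeat Step 2 with $a_A=1$ and $z_A:=(1-\sum\chi)U$, where the sum runs over the sides which begin a shortest arc. The bound \eqref{eq-zdec} holds again. Indeed, $U\le c_0e^{-(\mu+c)r}$ outside thin cones around the sides, and $\psi_L\le(\mu-c)s$ in the collar of a longer arc.

Let $u$ be the sum of all $\chi Y$ and of the corrections from Steps 2 and 3. Then $\langle\phi_i,u\rangle=1+O(\eps_L)$, and $u$ vanishes on the supports of the other $\phi$'s. We have obtained
\begin{equation}\label{eq-quasi}
q_E(u,\cdot)=\phi_i+\sum_\gamma\cC_\gamma+\rho,\qquad\|e^{\psi_L}\rho\|_*=O(\eps_L).
\end{equation}
Here $\cC_\gamma$ is the functional $\cC[Y]$ of the last side of $\gamma$, restricted to $\{r_j\le r_0L\}$.

\emph{Step 4: the flux at the final well.} Test \eqref{eq-quasi} with $u_j$. The left-hand side is $\langle\phi_j,u\rangle=0$. The estimate \eqref{eq-w} with the weight $-\psi$ gives $\|e^{-\psi_L}u_j\|_p\le Ce^{-\mu\ell L}$. Therefore
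\[
\cG_{ij}(E)=-\sum_\gamma\cC_\gamma(u_j)+O(\eps_Le^{-\mu\ell L}).
\]
Near $LB$ we have $Y=c_0\tau(\gamma)e^{-\mu\ell L}e^{\mu\bar s-t}\big(1+O((1+r)^2\eps_L)\big)$, and $e^{\mu\bar s-t}\le Ce^{(\mu-c)r}$ on the support of $\nabla\chi$. By Lemma~\ref{lem-red}, at the cost of a relative error $O(\eps_L)$ we may replace $u_j$ by $U_j$, and then by $c_0e^{-\mu\bar s-t}$ in the straightened sector. For fixed $t$, the function $\chi$ goes from $0$ to $1$ as $\bar s$ goes from $0$ to $\infty$. Hence
\[
\cC[e^{\mu\bar s-t}](e^{-\mu\bar s-t})=-2\mu\int_0^\infty e^{-2t}\int_0^\infty\partial_{\bar s}\chi\,d\bar s\,dt=-\mu.
\]
Since $\mu c_0^2=w$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem-par}
Let $\Omega$ be a parallelogram with $\omega<\pi/2$ and sides $l_1\ge l_2$, so that $\ell=l_1+l_2$. For $E=E_\alpha$ and for $E=E_1(L)$,
\[
\cG_{12}(E)=\big(2c_0^2\ell L+O(1)\big)e^{-\mu\ell L}.
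\]
\end{lemma}

\begin{proof}
Write $U_1=c_0e^{-f_L}$ with $f$ affine. Then $f=\mu s$ on the boundary, and $U_1U_2\equiv c_0^2e^{-\mu\ell L}$. The function $g_1$ equals $2U_1$ on the two sides at $LA_2$ and vanishes on the other two. Hence $g_1(U_2)=2c_0^2\ell Le^{-\mu\ell L}$. Lemma~\ref{lem-ritz} then gives $E_1(L)-E_\alpha=O(Le^{-2\mu l_2L})$. In view of \eqref{eq-rho} and \eqref{eq-G}, it remains to show that $\rho_1(u_2-U_2)=O(e^{-\mu\ell L})$.

Let $V,V'$ be the obtuse vertices. Let $\psi$ be the affine function which agrees with $f$ at $V$ and $V'$ and whose gradient is parallel to $VV'$. Then $|\nabla\psi|=\mu(l_1-l_2)/|V-V'|<\mu$. So $\psi$ is admissible, and $\psi-f$ decreases linearly along the sides from $V$ and $V'$ to $A_2$. This gives $\|e^{\psi_L}g_1\|_*\le C$. Also $\max(\psi-f)=\psi(A_1)<2\mu l_2$ and $\psi(A_2)<\mu\ell$, so the other terms of $\rho_1$ obey the same bound. By central symmetry, $\|e^{\mu\ell L-\psi_L}\rho_2\|_*\le C$. Now apply \eqref{eq-w} to $u_2-U_2$ with the weight $-\psi$.
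\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
The assertion on the openings follows from Lemma~\ref{lem-f} and the definition of $\ell$. Take $E=E_1(L)$ in \eqref{eq-red}. As $\lambda_1(\cG(E_1))=1$, we get
\[
E_n-E_1=\big(\lambda_1(\cG(E_1))-\lambda_n(\cG(E_1))\big)\big(1+O(\eps_L)\big).
\]
The diagonal entries of $\cG(E_1)$ are equal by symmetry, so they drop out of the difference. By \eqref{eq-rough}, the other entries are given by Proposition~\ref{prop-off} in case (a) and by Lemma~\ref{lem-par} in case (b). In case (a), exceptional pairs occur only in rectangles, where they have $l>\ell$.
\end{proof}

\subsection{Polygons without symmetry}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
We use \eqref{eq-red} with $E=E_\alpha$, and we put $\epsilon:=e^{-\mu\sigma L/2}$. An exceptional pair has $l>\sigma$, unless $\Omega$ is a rhombus other than a square. So the off-diagonal entries of $\cG(E_\alpha)$ are supplied by Proposition~\ref{prop-off} and Lemma~\ref{lem-par}. It remains to find $\cG_{jj}(E_\alpha)$.

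Both sides at $A_j$ have length at least $\sigma/2$. Consider the line through their points at distance $\sigma/2$ from $A_j$. On its dilation one has $U_j=c_0\epsilon$. The line cuts an isosceles triangle from $\Omega$. This triangle is all of $\Omega$ exactly in the second exceptional case of the theorem, which we postpone.

Otherwise, by convexity, the line meets $\partial\Omega$ only at these two points, and the other sides lie beyond it. If one of the points is a vertex $V$, then the next side leaves the line transversally, which means $\theta_V+\alpha>\pi/2$. Moreover, $V$ is not a well, since $\sigma/2<\ell$. Thus $R(\theta_V)$ is defined, and all other wells lie strictly beyond the line.

Near such a vertex $LV$ one has $U_j=c_0\epsilon P$ and $g_j=c_0\epsilon g$. The remaining part of $\rho_j$ is $O(\epsilon\eps_L)$. The functions $W$ decay exponentially, because $g$ does and $h-E_\alpha$ is coercive in their sectors. By \eqref{eq-coer}, $u_j-U_j$ is the sum of the functions $c_0\epsilon W$, cut off at $r=r_0L$, up to $O(\epsilon\eps_L)$ in $H^1$. Now \eqref{eq-G} and Proposition~\ref{prop-sec}(a) give
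\[
\cG_{jj}(E_\alpha)=1+w\epsilon^2\big(\cS_{jj}+O(\eps_L)\big).
\]
This proves the general formula and the one for rhombi. The matrix $\cS$ is non-zero and has non-negative entries, so $\lambda_1(\cS)>0$.

In the postponed case $m=1$, and $\rho_1=g_1=(1+\kappa)c_0\epsilon$ on the base, which has length $\sigma L/\kappa$. With the cut-off $\chi$ of the base, put $z:=\chi\frac{\kappa+1}{\kappa-1}c_0\epsilon e^{-\kappa t}$. Then $q_{E_\alpha}(z,\cdot)=g_1-\rho$, where $\rho$ is given by functions of size $O(\epsilon e^{-cr})$. Hence
\[
g_1(u_1-U_1)=g_1(z)+\rho(z)+O(\|\rho\|_{-1}^2)=g_1(z)+O(\epsilon^2).
\]
Therefore $\cG_{11}(E_\alpha)-1=g_1(U_1+z)+O(\epsilon^2)=\big(2c_0^2\frac{\kappa+1}{\kappa-1}\sigma L+O(1)\big)\epsilon^2$.
\end{proof}

\subsection{The domains of Helffer and Pankrashkin}\label{ss-hp}

\begin{proof}[\bf Proof of Theorem~\ref{thm3}]
Let $A_{1,2}=(\mp1,0)$, and define $U_j$ and $g_j$ as before. Put $\epsilon:=e^{-2\mu L}$. Put $\epsilon_1:=e^{-\mu L/\cos\omega}$ if $\omega<\pi/2$, and $\epsilon_1:=0$ otherwise. The function $g_1$ is supported on the lateral side at $LA_2$, where
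\[
g_1=c_0\epsilon(1+\kappa\sin3\alpha)e^{\kappa r_2\cos3\alpha}.
\]
Also $U_1U_2=c_0^2\epsilon e^{-2x_2}$. Direct integration gives
\begin{equation}\label{eq-ent}
g_1(U_2)=w(\epsilon-\epsilon_1^2),\qquad\langle U_1,U_2\rangle=c_0^2\epsilon L+O(\epsilon),\qquad\|U_j\|^2=1+O(\epsilon).
\end{equation}
By Proposition~\ref{prop-known}, exactly two eigenvalues tend to $E_\alpha$, unless $\omega=(2n-1)(\pi-2\omega)$ for some $n\ge1$. In that case the apex contributes one more. When there are two, Lemma~\ref{lem-ritz} and the symmetry show that they are
\begin{equation}\label{eq-two}
E_\alpha-\frac{M_{11}\pm M_{12}}{\Gamma_{11}\pm\Gamma_{12}}.
\end{equation}

(a) The apex opening $\theta=\pi-2\omega$ is in the range of Proposition~\ref{prop-sec}(a). In the sector at the apex, $U_1=c_0\epsilon_1P$ and $g_1=c_0\epsilon_1g$. Let $W_L$ be the function $W$ cut off at $r=r_0L$. The products $\langle W_L,\Pi U_j\rangle$ are exponentially small, and hence so is $\Pi W_L$. Consequently $\cR g_1=c_0\epsilon_1(W_L+O(\eps_L))$ in $H^1$. Since $\tan\frac{\theta+\omega}2=\mu$, Proposition~\ref{prop-sec}(a) yields
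\[
M_{11}=w\epsilon_1^2\big(R(\theta)+O(\eps_L)\big),\qquad
M_{12}=w(\epsilon-\epsilon_1^2)+w\epsilon_1^2\big(T(\theta)+1+O(\eps_L)\big).
\]
The denominator in \eqref{eq-two} contributes $O(L\epsilon^2)$. This is $O(\epsilon_1^2\eps_L)$, because $\cos\omega>1/2$.

(b) Apply Lemma~\ref{lem-ritz} to the ground states of all three corners. Here $\|g_j\|_{-1}^2$ and $g_j(U_j)$ are $O(L\epsilon^2)$. So $M_{ij}=w\epsilon(1-\delta_{ij})+O(L\epsilon^2)$ and $\Gamma=I+O(L\epsilon)$, which gives the claim.

(c) Now $\cos3\alpha<0$. Hence $\|g_j\|_{-1}=O(\epsilon)$, $M_{11}=O(\epsilon^2)$ and $M_{12}=w\epsilon+O(\epsilon^2)$. If there are two eigenvalues, the claim follows from \eqref{eq-ent} and \eqref{eq-two}.

If there are three, then $\omega\ge3\pi/7$. The height of $\Omega_L$ is then $L\tan\omega>4.3L$. Let $U_3$ be the normalized eigenfunction of the apex sector for $E_\alpha$, cut off between the distances $4.2L$ and $4.3L$ from the apex. By Proposition~\ref{prop-known}(a), $\|g_3\|_{-1}$, $\langle U_3,U_1\rangle$ and $\langle U_3,U_2\rangle$ are $O(\epsilon^2)$. So the third rows and columns of $M$ and $\Gamma-I$ are $O(\epsilon^2)$. The three eigenvalues are therefore \eqref{eq-two} and $E_\alpha$, up to $O(\epsilon^2)$.
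\end{proof}

\section{The exponential rate in non-convex domains}\label{sec-nonconv}

We use the ground state representation of the gap, as Simon \cite{si} does for Schr\"odinger operators.

\begin{proof}[\bf Proof of Theorem~\ref{thm4}]
Let $v_1>0$ and $v_2$ be normalized eigenfunctions for $E_1$ and $E_2$. Put $d:=d(A_1,A_2)$ and $d_0(x):=\min_jd(x,A_j)$, and fix a small $\epsilon>0$. Straightened and truncated copies of $U$ at the two wells show that $E_2\le E_\alpha+C/L$. So Proposition~\ref{prop-w} applies, and \eqref{eq-coer} with $E=E_2$ gives
\begin{equation}\label{eq-mass}
\langle\phi_1,v\rangle^2+\langle\phi_2,v\rangle^2\ge c\|v\|^2\quad\text{for }v\in\operatorname{Span}(v_1,v_2).
\end{equation}
We also have the Harnack inequality $v_1(x)\le Cv_1(y)$ for $x,y\in\overline{\Omega_L}$ with $|x-y|\le1$. Near the boundary it follows from \cite[Theorem 8.20]{gt}: flatten the boundary by a bi-Lipschitz map, write the boundary term as an integral of first-order terms with bounded coefficients, and reflect. In particular, $v_1\le C$. By \eqref{eq-mass} and symmetry, $v_1(LA_j)\ge c$. Finally,
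\begin{equation}\label{eq-gs}
(h-E_1)(fv_1,fv_1)=\int v_1^2|\nabla f|^2dx,\qquad f\in H^1(\Omega_L).
\end{equation}

\emph{Upper bound.} The function $d_0$ has gradient at most $\kappa$ in $\Omega$, and derivative at most $\mu$ along the boundary. Let $\Theta$ be the map
\[
(s,t)\mapsto\big(s,\ \min\{t,(1+\sqrt\eta)(t-\eta\bar s)_+\}\big)
\]
in $D_{2\sqrt\eta}$, and the identity elsewhere. Its differential has norm at most $1+C\sqrt\eta$, and it projects $D_\eta$ onto the boundary. Hence $\psi:=(1-C\sqrt\eta)\,d_0\circ\Theta$ is admissible, and $|\psi-d_0|\le\epsilon$ for small $\eta$. Since $q_{E_1}(v_1,\cdot)=\sum\langle\phi_j,v_1\rangle\phi_j$, the estimate \eqref{eq-w} gives $\|e^{\psi_L}v_1\|_p\le C$.

Let $f(Lx)$ be the function $(d(x,A_2)-d(x,A_1))/\epsilon$, truncated at the levels $\pm1$. By symmetry $fv_1\perp v_1$, and $\|fv_1\|\ge c$ by \eqref{eq-mass}. Where $\nabla f\ne0$ we have $2d_0\ge d-\epsilon$. So \eqref{eq-gs} gives $E_2-E_1\le C_\epsilon e^{-(d-3\epsilon)L}$.

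\emph{Lower bound.} Put $\Phi_L(x):=-L^{-1}\log v_1(Lx)$. By Harnack's inequality, $|\Phi_L(x)-\Phi_L(y)|\le C|x-y|+C/L$. So any sequence $L\to\infty$ has a subsequence along which $\Phi_L$ converges uniformly. The limit $\Phi$ is Lipschitz and vanishes at both wells. Rewrite \eqref{eq-gs} as
\[
\|\nabla\zeta-\zeta\nabla\log v_1\|^2=(h-E_1)(\zeta,\zeta).
\]
Taking $\zeta=\xi(x/L)$ with $\xi\in C_c^\infty(\Omega)$, we get $\int\xi^2|\nabla\Phi_L|^2\le\kappa^2\int\xi^2+o(1)$. Hence $|\nabla\Phi|\le\kappa$.

Next take $\zeta=\xi(s/L)b(t)$. Here $\xi$ is smooth and supported inside a side, and $b\in C_c^\infty([0,\infty))$ satisfies $\int b^2=1$ and $\int b'^2-b(0)^2\le-1+\epsilon'$. Keep only the tangential derivative on the left and use Jensen's inequality. The averages $\bar\Phi_L(s):=\int b(t)^2\Phi_L(s,t/L)\,dt$ then satisfy
\[
\int\xi^2|\bar\Phi_L'|^2ds\le(\mu^2+\epsilon')\int\xi^2ds+o(1).
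\]
They converge to $\Phi$, and $\epsilon'>0$ is arbitrary. So $|\partial_s\Phi|\le\mu$ on the boundary. It follows that $\Phi\le d_0$. Thus $v_1(Lx)\ge e^{-(d_0(x)+o(1))L}$ uniformly in $x$.

On a path from $A_1$ to $A_2$ of cost less than $d+\epsilon$ one has $2d_0<d+\epsilon$. Thickening this path, we find a connected Lipschitz domain $O\subset\Omega$ on which $2d_0\le d+2\epsilon$ and which coincides with $\Omega$ near both wells. Let $a$ be the mean of $f:=v_2/v_1$ over $LO$. We use in turn \eqref{eq-mass}, the bound $v_1\le C$, Poincar\'e's inequality and \eqref{eq-gs}:
\[
c\le\int_{LO}(v_2-av_1)^2\le C\int_{LO}(f-a)^2\le C_\epsilon L^2\int_{LO}|\nabla f|^2\le C_\epsilon e^{(d+3\epsilon)L}(E_2-E_1).
\]
As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec-concl}

We end with some examples and with the limits of our results.

\begin{remark}
For the intersection of two equal discs one has $k\equiv\bar k$, and both arcs contribute. So $E_2-E_1=4we^{-\mu\ell L}(1+O(1/L))$, where $\ell$ is half the perimeter. For the Reuleaux triangle, $E_2-E_1$ and $E_3-E_1$ are $3we^{-\mu\ell L}(1+O(1/L))$. For the regular $m$-gon with side $\ell$, the $m$ lowest eigenvalues are
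\[
E_\alpha-2w\Big(\cos\frac{2\pi j}m+O(e^{-\delta L})\Big)e^{-\mu\ell L},\qquad j=0,\dots,m-1.
\]
\end{remark}

\begin{remark}
Since $R>0$, Theorem~\ref{thm3} shows that the exponents in the remainders of \eqref{eq-hp} are optimal. The optimal factors in place of $L^2$ are $1$ and $L$ respectively. For $\omega=\pi/2$ we have $w^2/\mu=16$, which agrees with the separation of variables in \cite[Remark 4.1]{hp}. Part (b) is included for completeness, as the equilateral triangle is explicitly solvable \cite{mc} and is discussed in \cite[Remark 4.2]{hp}. The coefficient for $E_1$ is $2w=48$; the arXiv version of that remark has $24$.
\end{remark}

\begin{remark}
Convexity cannot be omitted from Theorem~\ref{thm1}. Suppose that $\Omega$ contains the open segment $A_1A_2$ and that both boundary arcs are longer than $|A_1-A_2|/\cos\alpha$. Then $d(A_1,A_2)<\mu\ell$, and by Theorem~\ref{thm4} even the exponent is different. We have not determined the prefactor for non-convex domains. Also, if $\cT$ or $\cS$ has a multiple eigenvalue, our theorems give only an upper bound for the corresponding gap.
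\end{remark}

\appendix

\section{Reflection and transmission coefficients}\label{app}

We complete the proof of Proposition~\ref{prop-sec}. The functional equations below are those of Malyuzhinets \cite{ma}. We derive them by testing against exponentials, as in the global relation of Fokas \cite{fo}, so that they apply directly to the $H^1$ solution $W$.

\emph{The functional equations.} Let $W_j\in L^2(0,\infty)$ be the trace of $W$ on $\Gamma_j$. The functions
\[
\widehat W_j(z):=\int_0^\infty W_j(r)e^{-\kappa r\cos z}dr
\]
are even and holomorphic for $|\re z|<\pi/2$. They are $O(e^{-|\im z|/2})$ for $|\re z|\le\theta/2$. Put
\begin{align*}
F_1(z)&:=(1-\kappa\sin z)\Big[\widehat W_1(z)+\frac1{\kappa(\cos z-\cos\alpha)}\Big]=(1-\kappa\sin z)\widehat W_1(z)+\cot\frac{z+\alpha}2,\\
F_2(z)&:=(1-\kappa\sin z)\Big[\widehat W_2(z)+\frac1{\kappa(\cos z-\cos(\theta+\alpha))}\Big].
\end{align*}
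In the strip $|\re z|<\pi/2$ the function $F_2$ is holomorphic, and the only pole of $F_1$ is $-\alpha$.

For $\theta-\pi/2<\re z<\pi/2$ the function $e^{-\kappa r\cos(\vartheta-z)}$ belongs to $H^1(S)$. Insert it in \eqref{eq-W} and use Green's formula. With $\zeta=\theta-z$ we obtain
\[
(1-\kappa\sin z)\widehat W_1(z)+(1-\kappa\sin\zeta)\widehat W_2(\zeta)+\frac{1+\kappa\sin(\theta+\alpha)}{\kappa(\cos\zeta-\cos(\theta+\alpha))}=0.
\]
Since $\frac{\sin\zeta+\sin(\theta+\alpha)}{\cos\zeta-\cos(\theta+\alpha)}=\cot\frac{z+\alpha}2$, this says that $F_1(z)=-F_2(\theta-z)$. So $F_1$ extends to a meromorphic function $F$ on $-\pi/2<\re z<\theta+\pi/2$, with the single pole $-\alpha$. It is $O(e^{|\im z|/2})$ for $0\le\re z\le\theta$. With $\varrho(z):=\frac{1+\kappa\sin z}{1-\kappa\sin z}$ it satisfies
\begin{equation}\label{eq-fe}
F(-z)=\varrho(z)F(z),\quad F(\theta+z)=\varrho(z)F(\theta-z),\quad F(\alpha)=\mu,\quad F(\theta-\alpha)=0.
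\end{equation}

\emph{Their solution.} Let $\nu:=\pi/\theta>1$. Integrating the classical formulas
\[
\int_0^\infty\frac{\cosh yx}{\cosh(\pi x/2)}\,dx=\frac1{\cos y},\qquad
\int_0^\infty\frac{\sinh yx}{\sinh\theta x}\,dx=\frac\nu2\tan\frac{\nu y}2
\]
with respect to $y$, we get, for $|\re z|<\alpha$ and $|\re y|<\theta$,
\begin{equation}\label{eq-int}
\log\varrho(z)=2\int_0^\infty\frac{\cosh\frac{(\pi-\omega)x}2\,\sinh zx}{x\cosh\frac{\pi x}2}\,dx,\qquad
\log\cos\frac{\nu y}2=-\int_0^\infty\frac{\cosh yx-1}{x\sinh\theta x}\,dx.
\end{equation}
For $-\alpha<\re z<\theta+\alpha$ define
\[
M(z):=\exp\int_0^\infty K(x)\Big[\cosh\Big(\big(z-\tfrac\theta2\big)x\Big)-1\Big]dx,\qquad
K(x):=\frac{\cosh\frac{(\pi-\omega)x}2}{x\cosh\frac{\pi x}2\,\sinh\frac{\theta x}2}.
\]
This function is holomorphic and has no zeros. It satisfies $M(\theta-z)=M(z)$ and, by \eqref{eq-int}, $M(-z)=\varrho(z)M(z)$. The difference $K(x)-1/(\theta x^2)$ is integrable on $(0,\infty)$. Hence, for $0\le\re z\le\theta$,
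\[
\log|M(z)|=-\int_0^\infty\frac{1-\cos(x\im z)}{\theta x^2}\,dx+O(1)=-\nu|\im z|+O(1).
\]
By \eqref{eq-fe}, the quotient $F/M$ is symmetric about $0$ and about $\theta$. It therefore extends to an even, $2\theta$-periodic entire function of size $O(e^{(\nu+1/2)|\im z|})$. As $\nu+1/2<2\nu$, its Fourier series reduces to $a_0+a_1\cos\nu z$. The two values in \eqref{eq-fe} determine $a_0$ and $a_1$, and
\[
F(z)=\mu\,\frac{M(z)}{M(\alpha)}\,\frac{\cos\nu z+\cos\nu\alpha}{2\cos\nu\alpha}.
\]

\emph{Evaluation.} Put $n(z):=\frac{M(z)}{M(\alpha)}\cos\frac{\nu(z-\alpha)}2$. Then
\begin{equation}\label{eq-F}
F(z)=\mu\,n(z)\frac{\cos\frac{\nu(z+\alpha)}2}{\cos\nu\alpha},\qquad
F(\theta-z)=\mu\,n(z)\frac{\sin\frac{\nu(z+\alpha)}2}{\cos\nu\alpha}\tan\frac{\nu(z-\alpha)}2.
\end{equation}
Near $z=\alpha$, the second formula in \eqref{eq-int} gives
\[
\log n(z)=\int_0^\infty\Big\{K(x)\Big[\cosh\big((z-\tfrac\theta2)x\big)-\cosh\big((\alpha-\tfrac\theta2)x\big)\Big]-\frac{\cosh((z-\alpha)x)-1}{x\sinh\theta x}\Big\}dx.
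\]
The leading exponentials $e^{(z-\alpha-\theta)x}/x$ of the two terms cancel. So the integral converges for $0\le\re z-\alpha<\theta+\min(\theta,\pi-\omega)$. This range contains $z=\pi-\alpha$, because $2\theta>\pi-\omega$, and at that point the integral equals $\log N(\theta)$. Continuing \eqref{eq-F} meromorphically along $[\alpha,\pi-\alpha]$, we find
\[
F(\pi-\alpha)=-\mu R(\theta),\qquad F(z_0)=\mu T(\theta),\quad\text{where }z_0:=\theta+\alpha-\pi.
\]

Note that $|z_0|<\pi/2$ and $g(r)=(1-\kappa\sin z_0)e^{-\kappa r\cos z_0}$. Therefore
\[
\int_{\Gamma_2}g\,(P+W)\,dr=F_2(z_0)=-F(\pi-\alpha),\qquad
\int_{\Gamma_1}g\,W\,dr=F(z_0)-\cot\frac{z_0+\alpha}2,
\]
which proves part (a).

Finally, let $\theta>\pi-\omega$. We have shown that $e^{(\mu+c)r}(W_2-\widetilde Te^{-\mu r})\in L^2(0,\infty)$. Hence the integral $\widehat W_2$ is holomorphic near $[0,\pi-\alpha)$, and
\[
\widehat W_2(z)=\frac{\widetilde T}{\kappa(\cos z+\cos\alpha)}+O(1)\quad\text{as }z\uparrow\pi-\alpha.
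\]
Thus $F_2(z)\to-\mu\widetilde T$. On the other hand, $F_2(z)=-F(\theta-z)\to-\mu T(\theta)$. So $\widetilde T=T(\theta)$.\qed

\end{document}
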